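\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\BB}{\mathsf{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bHom}{\mathbf{Hom}}
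\newcommand{\bEnd}{\mathbf{End}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title[Zero entropy elements in Artin--Tits groups]{Zero entropy elements in finite type Artin--Tits groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the elements of a finite type Artin--Tits group that act with zero entropy on its 2-Calabi--Yau category: they are the roots of multitwists. Hence every element is periodic, reducible or of positive entropy. We also show that all mass growth rates are algebraic units, and that positive entropies are bounded away from zero.
\end{abstract}

\maketitle

\section{Introduction}

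Let $\Gamma$ be a connected Coxeter graph of finite type, with vertex set $\Gamma_0$ and Artin--Tits group $\BB$. Spherical twists define a faithful action of $\BB$ on a 2-Calabi--Yau category $\cT$, so each $\beta\in\BB$ has an entropy $h(\beta)=h_0(\beta)$ in the sense of \cite{DHKK}. By \cite{Ike} it is the exponential growth rate of the mass $m_\tau(\beta^nG)$, for any generator $G$ and stability condition $\tau$. Heng, Licata and Yacobi \cite{HLY} proposed a Nielsen--Thurston classification for this action. They characterised the periodic elements, those with a central power, and predicted that the pseudo-Anosov elements have positive entropy. In this paper we determine exactly which elements have zero entropy.

For connected $I\subseteq\Gamma_0$, the full twist $\Theta_I$ of the standard parabolic subgroup $\BB_I$ plays the role of a Dehn twist. Consider a family of such subsets in which any two are either nested, or disjoint and not joined by an edge. A \textbf{multitwist} is a conjugate of a product of powers of the corresponding $\Theta_I$. An element is \textbf{reducible} if a positive power of it normalises a proper non-trivial parabolic subgroup.

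\begin{Theorem}\label{thm:main}
An element $\beta\in\BB$ has zero entropy if and only if some positive power of $\beta$ is a multitwist. In particular, every element of $\BB$ is periodic, reducible or of positive entropy.
\end{Theorem}

Our second theorem is the analogue of Thurston's theorem on the growth of curves \cite{Thu}. It answers the algebraicity question of \cite[\S4.1]{DHKK} for these autoequivalences, at parameter $t=0$. Let $N$ be the number of positive roots of $\Gamma$, or of its unfolding if $\Gamma$ is not simply-laced.

\begin{Theorem}\label{thm:growth}
Let $\beta\in\BB$.
\begin{enumerate}
\item For $X\in\cT$, either $m_\tau(\beta^nX)$ is bounded by a polynomial in $n$, or $m_\tau(\beta^nX)\asymp n^e\lambda^n$, where $e\in\ZZ_{\ge0}$ and $\lambda>1$ is an algebraic unit of degree at most $N$. Only finitely many $\lambda$ occur as $X$ varies.
\item No Galois conjugate of $e^{h(\beta)}$ has larger modulus. Either $h(\beta)=0$ or $h(\beta)\ge\frac{\log 2}{4N}$.
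\end{enumerate}
\end{Theorem}

In type $A$, entropy can be read off from curves in the punctured disc by work of Khovanov and Seidel \cite{KS}, and Theorem \ref{thm:main} then follows from \cite{Thu}. Heng \cite{Hen} proved the classification in rank two. Bae and Lee \cite{BL} showed that elements of Penner type are pseudo-Anosov. Gong, Wang and Xue \cite{GWX} obtained entropy bounds for the corresponding plumbings in types $D$ and $E$, in terms of stretch factors on associated surfaces. In type $E$ the maps to mapping class groups have kernels \cite{Waj}, so surfaces do not see every element.

The proof of Theorem \ref{thm:main} has two main ingredients. The first is that Harder--Narasimhan multiplicities behave like coordinates on measured laminations: $\BB$ acts on them by Lusztig's piecewise linear maps, preserving an intersection number. A non-periodic element of zero entropy fixes a non-trivial integer point of small self-intersection. We realise such a point by an unbounded shift-periodic object, which we call a circle. The second ingredient is a Jordan curve theorem, which says that every indecomposable circle bounds a parabolic subcategory.

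The objects whose growth rate is less than $e^{h(\beta)}$ form a $\beta$-invariant thick subcategory. So an element that is neither periodic nor reducible, and that preserves no proper non-zero thick subcategory, is pseudo-Anosov in the sense of \cite{FFHKL}. We do not prove that the last hypothesis is redundant, nor the sink-source dynamics also predicted in \cite{HLY}; see Section \ref{sec:final}.

\section{Background}

Until Section \ref{sec:nonsimply}, $\Gamma$ is of type ADE.

\subsection{The 2-Calabi--Yau category}
Let $A$ be the derived preprojective algebra of $\Gamma$ over $\CC$. It is the path algebra of the doubled quiver with an extra loop $x_s$ of degree $-1$ at each vertex, where $dx_s$ is the preprojective relation. The algebra $\Pi=H^0(A)$ is finite-dimensional and self-injective. Write $P_s$ for the simple modules, $Q_s=e_sA$, and $Q=\bigoplus_s Q_s$.

Let $\cD\subset D(A)$ consist of the objects with finite-dimensional cohomology in each degree. The category $\cT$ consists of those $X$ for which $\ell(X)=\dim H^\bullet(X)$ is finite; they are perfect. Put $\hom(X,Y)=\sum_k\dim\Hom^k(X,Y)$, and write $X\perp Y$ if this is zero. By Calabi--Yau duality $\perp$ is symmetric when one of the objects is in $\cT$. Put $\|\beta\|=\sum_s\ell(\beta P_s)$, so that $\ell(\beta X)\le\|\beta\|\ell(X)$ and $h(\beta)=\lim\frac1n\log\|\beta^n\|$.

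Let $\sigma_w\in\BB$ be the positive lift of an element $w$ of the Coxeter group, and let $\Delta=\sigma_{w_0}$ and $\Theta=\Delta^2$. We use the following known facts.

\begin{Theorem}[\cite{MY,Miz,Bri,BT,BDL,HW,HLY}]\label{thm:known}\leavevmode
\begin{enumerate}
\item $\BB$ acts on $D(A)$, preserving $\cD$ and $\cT$, and faithfully on $\cT$. The generator $\sigma_s$ is the spherical twist in $P_s$ given by tensoring with the dg ideal $\ker(A\to P_s)$. It fixes $Q_t$ for $t\ne s$. For a positive word $g$, multiplication gives a natural transformation $\eta_g\colon g\to\mathrm{id}$, whose cone on $Q$ lies in $\cT$.
\item $\Delta Q\cong Q[1]$, and the cone of $\eta_\Delta$ on $Q$ is $\Pi$. Thus the truncation $Q^{\le-n}$ is isomorphic to $Q[n]$. On $\cT$ we have $\Theta\cong[2]$.
\item For each torsion class $\cX\subseteq\md\Pi$ there is $w$ such that
\[
\sigma_w\cD^{\le0}=\{X\in\cD^{\le0}\mid H^0X\in\cX\},\qquad
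\sigma_w\cD^{\ge1}=\{X\in\cD^{\ge0}\mid \Hom(\cX,H^0X)=0\}.
\]
\item Every spherical object of $\cT$ is a shift of some $gP_s$. The space $\Stab(\cT)$ is connected and covers the hyperplane complement. The heart of every stability condition is $g(\md\Pi)$ for some $g\in\BB$.
\end{enumerate}
\end{Theorem}

For $I\subseteq\Gamma_0$ let $\cD_I=\{X\in\cD\mid Q_t\perp X\text{ for }t\notin I\}$ and $\cT_I=\cT\cap\cD_I$. A \textbf{parabolic subcategory} of rank $|I|$ is one of the form $g\cT_I$. If $W$ is perfect, then $\Hom^k(W,X)$ depends only on a bounded truncation of $X$. So $W\perp\cT_I$ implies $W\perp\cD_I$.

\subsection{Minimal models and germs}
As $A$ is free as a graded algebra, homotopy transfer shows that each $X\in\cD$ is isomorphic to a dg module with zero differential. Such a \textbf{minimal model} consists of the $\Pi$-modules $X^j=H^j(X)$ and arbitrary vertex-preserving linear maps $x\colon X^j\to X^{j-1}$. Up to isomorphism only the classes of these maps in $\Ext^2(X^j,X^{j-1})$ matter, where $\Ext$ is taken in $\cT$ (compare \cite{IU}).

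For dg modules $X,Y$ of finite dimension in each degree, the standard bimodule resolution of $A$ gives a complex
\[
\bHom(X,Y)=\bigoplus_s\Hom_\CC(Xe_s,Ye_s)\oplus\bigoplus_{s\to t}\Hom_\CC(Xe_s,Ye_t)[-1]\oplus\bigoplus_s\Hom_\CC(Xe_s,Ye_s)[-2]
\]
computing $\Hom^\bullet(X,Y)$. These complexes form a dg category closed under cones. In particular, $\cD_I$ is the category $\cD$ of the subgraph $I$.

A homogeneous element of $\bHom(X,Y)$ is a family of maps $f_j$ defined on $X^j$. The finitely supported families form a subcomplex $\bHom_c$, and there is an exact sequence
\begin{equation}\label{eq:germs}
0\to\bHom_c(X,Y)\to\bHom(X,Y)\to\bHom_+(X,Y)\oplus\bHom_-(X,Y)\to0,
\end{equation}
where $\bHom_\pm$ consists of \textbf{germs} at $j=\pm\infty$. We write $\Hom_c^\bullet$ and $\Hom_\pm^\bullet$ for their cohomology. The trace identifies $\bHom(X,Y)$ with the graded dual of $\bHom_c(Y,X)[2]$, so
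\begin{equation}\label{eq:dual}
\Hom^k(X,Y)\cong\Hom_c^{2-k}(Y,X)^*.
\end{equation}
An object has zero germ at $+\infty$ (resp.\ $-\infty$) exactly when it is bounded above (resp.\ below). Since $\Hom^\bullet_-(X,Y)=\varinjlim\Hom^\bullet(X^{\le-n},Y)$, germs at $-\infty$ form the Verdier quotient of $\cD$ by the bounded below objects. Hence $\BB$ acts on them.

For minimal models, the commutator with $x$ defines maps
\[
\partial\colon\prod_j\Hom_\Pi(X^j,Y^{j+k})\to\prod_j\Ext^2(X^j,Y^{j+k-1}).
\]
The three layers of $\bHom(X,Y)$ filter $\Hom^k(X,Y)$, with subquotients
\begin{equation}\label{eq:layers}
\ker\partial,\qquad\prod_j\Ext^1(X^j,Y^{j+k-1}),\qquad\coker\partial .
\end{equation}
The same holds compatibly for $\Hom_c$, with sums in place of products.

\begin{Definition}
Objects $X,Y\in\cD$ are \textbf{disjoint} if $\Ext^1(X^j,Y^k)=0$ for all $j,k$, and if for both $(X,Y)$ and $(Y,X)$ the maps $\partial$ are injective on finitely supported families.
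\end{Definition}

Disjointness depends only on the bounded truncations of $X$ and $Y$. By duality it implies that the maps $\partial$ are surjective.

\subsection{Lusztig data}\label{sec:lusztig}
The following description of wall-crossing goes back to Lusztig \cite{Lus} and Baumann--Kamnitzer--Tingley \cite{BKT}. A graded form of the resulting action is Park's action on extended crystals \cite{Park}.

Let $\tau$ have slicing $\cP$, and let $\phi\in\RR$. The heart $\cP(\phi-1,\phi]$ is $g(\md\Pi)$ for some $g$. In it, $\cP(\phi)$ is the Serre subcategory generated by the $gP_s$ with $s$ in some set $I$. Call $\tau$ \textbf{generic} if $|I|\le1$ for all $\phi$. Then there are $N$ stable objects up to shift, all spherical. The \textbf{data} $a_\tau(X)\in\ZZ_{\ge0}^N$ of $X\in\cT$ count its stable Harder--Narasimhan factors up to shift.

Two generic stability conditions are joined by a path that is generic except at finitely many walls, where $|I|=2$ for a single $\phi$ modulo $\ZZ$. If the two vertices are not adjacent then the data do not change, and we ignore the wall. Otherwise $\cP(\phi)$ has four indecomposables: two simples $S_1,S_2$ and two projective-injectives $E_+,E_-$. Let $p(X),q(X),u,v$ be their respective multiplicities, up to shift, in the Harder--Narasimhan factors of $X$. The three affected entries of the data are $(p+v,u,q+v)$ on one side of the wall and $(p+u,v,q+u)$ on the other. Up to an error of $\min(p,q)$ in each entry, they are related by Lusztig's involution
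\[
R(a_1,a_2,a_3)=(a_1+a_2-m,\ m,\ a_2+a_3-m),\qquad m=\min(a_1,a_3).
\]
The error is controlled by a form of Mukai's lemma.

\begin{Lemma}\label{lem:mukai}
With cohomology taken in the heart $\cP(\phi-1,\phi]$,
\[
p(X)q(Y)\le\sum_{j,k}\dim\Ext^1(X^j,Y^k)\le\hom(X,Y).
\]
The middle term vanishes if $X=Y$ is spherical.
\end{Lemma}

\begin{proof}
Let $M,M'$ be in the heart, and let $tM,tM'$ be their largest subobjects in $\cP(\phi)$. Consider
\[
\Ext^1(M,tM')\to\Ext^1(tM,tM')\to\Ext^1(tM,M').
\]
The first map is onto because $\Ext^2(M/tM,tM')=\Hom(tM',M/tM)^*=0$. The second is injective because $\Hom(tM,M'/tM')=0$. The composite factors through $\Ext^1(M,M')$, which gives the first inequality. The rest follows from \eqref{eq:layers}: for spherical $X$, the identity and its dual class account for all of $\Hom^\bullet(X,X)$.
\end{proof}

Now fix a generic $\tau$ with heart $\md\Pi$, an element $\beta\in\BB$, and a path as above from $\tau$ to $\beta^{-1}\tau$. Composing the maps $R$, and relabelling the stable objects by $\beta$, gives a piecewise linear homeomorphism $F$ of $\RR^N$. It preserves the lattice $\ZZ^N$ and the orthant $\RR^N_{\ge0}$. With $\one=(1,\dots,1)$ it satisfies
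\begin{equation}\label{eq:one}
F(a+t\one)=F(a)+t\one.
\end{equation}
By Lemma \ref{lem:mukai}, $a_\tau(\beta X)=F(a_\tau(X))$ for spherical $X$. We regard $\ell$ as the positive linear form on $\RR^N$ with $\ell(a_\tau(X))=\ell(X)$.

Let $d_w(a)$ be the value of $a_1-a_3$ when $a$ reaches the wall $w$. Call $a$ and $b$ \textbf{compatible} if $d_w(a)d_w(b)\ge0$ for all $w$. Choosing one of the two linear branches of $R$ at each wall gives finitely many matrices $M\in GL_N(\ZZ)$, the \textbf{linear pieces} of $F$. On the closed cone spanned by a set of pairwise compatible vectors, $F$ agrees with a single linear piece.

The \textbf{rational hull} of $\Lambda\in\RR^N$ is the smallest rational subspace $V$ containing it. A rational linear form that vanishes at $\Lambda$ vanishes on $V$. So $F$ agrees with a single linear piece on a neighbourhood of $\Lambda$ in $V$.

\section{Intersection numbers and growth rates}

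\subsection{Generic objects}
A $\Pi$-module with data $a$ is built from its Harder--Narasimhan factors by successive extensions. At each step the relevant $\Ext^2$ vanishes by duality, so the cocycles form a vector bundle. These modules are therefore parametrised by an iterated vector bundle defined over $\QQ$, which is irreducible.

\begin{Lemma}\label{lem:unique}
An object $X\in\cD$ that is disjoint from itself is determined, among such objects, by the sequence $a_\tau(X^j)$.
\end{Lemma}

\begin{proof}
Since $\Ext^1(X^j,X^j)=0$, the isomorphism class of $X^j$ is open in the irreducible family above, so it is determined by its data. On a bounded range of degrees, $\prod\Aut(X^j)$ acts on $\bigoplus\Ext^2(X^j,X^{j-1})$, and the tangent map at the class of $X$ is the surjection $\partial$. So this class lies in the unique open orbit. Two such objects thus have isomorphic bounded truncations. The isomorphisms form torsors under algebraic groups. They satisfy the Mittag-Leffler condition, so their inverse limit is non-empty.
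\end{proof}

We say that $X\in\cD$ has \textbf{constant data} $a$ if $a_\tau(X^j)=a$ for all $j$. It is \textbf{generic} if its modules $X^j$ and maps $x$ form a generic point over $\Qbar$. Two generic objects are \textbf{independent} if their fields of definition are algebraically independent over $\Qbar$. All generic objects with the same data are conjugate under $\Aut(\CC/\Qbar)$.

Write $X_{[n]}$ for the truncation of $X$ to degrees $1,\dots,n$. For independent generic $X,Y$ with constant data $a,b$, and for perfect $W$, define
\begin{gather*}
\rho(W,a)=\limsup_n\frac{\hom(W,X_{[n]})}{n},\qquad
\ii_0(a,b)=\limsup_n\frac{\hom(X_{[n]},Y_{[n]})}{n^2},\\
\ii(a,b)=\inf_{m,m'\ge1}\frac{\ii_0(ma,m'b)}{mm'}.
\end{gather*}
By semicontinuity, generic objects minimise these dimensions among all objects with the same constant data. Taking direct sums shows that $\rho$ and $\ii_0$ are subadditive in each vector. In particular we may take $m=m'$ in the infimum, and $\ii$ extends to rational vectors by homogeneity.

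\begin{Proposition}\label{prop:int}\leavevmode
\begin{enumerate}
\item $\rho(\beta W,Fa)=\rho(W,a)$ and $\ii(Fa,Fb)=\ii(a,b)$.
\item The function $\ii$ is symmetric, sublinear in each variable, and $O(\ell(a)\ell(b))$. It extends continuously to the open orthant. For each wall, $\ii(a,b)\ge-d_w(a)d_w(b)$.
\item For $n\in\ZZ$, the function $\ell(F^na)$ is sublinear on $\RR^N_{\ge0}$ and at most $\|\beta^n\|\ell(a)$.
\item The function $\rho(P_s,-)$ is piecewise linear, and
\[
K_I=\{a\in\RR^N_{\ge0}\mid\rho(P_s,a)=0\text{ for }s\in I\}
\]
is a rational polyhedral cone. Generic objects with data in $K_I$ are orthogonal to $\cT_I$. If $\beta\cT_I=\cT_I$ then $F(K_I)=K_I$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) For any generic stability condition, define $\rho$ and $\ii_0$ by minimising over objects with the prescribed multiplicities in phases $(0,n]$. We show that they are constant along a path, when the data are transformed by the maps $R$.

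Between walls, the set of stable objects with phase in $(0,n]$ changes by boundedly many elements. Truncating a minimiser for a slightly longer interval changes the two dimensions by $O(1)$ and $O(n)$, which does not affect the limits. At a wall, rotate so that the heart is the same on both sides. The family of modules with given data is an iterated vector bundle over the family of its factors in $\cP(\phi)$. Its generic member therefore has a rigid factor in $\cP(\phi)$, that is, $\min(p,q)=0$. So the families with data $a$ and $R(a)$ have the same generic members.

(2) The first claims are immediate, and a locally bounded separately convex function is locally Lipschitz. The last claim follows from Lemma \ref{lem:mukai}, computing next to the wall, where $p-q=a_1-a_3$.

(3) We have $\ell(F^na)=\rho(Q,F^na)=\rho(\beta^{-n}Q,a)$, which is subadditive. The bound holds on the coordinate vectors, since these are data of spherical objects.

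(4) Let $M$ be the generic module with data $a$, and let $e,f$ be the multiplicities of $P_s$ in its top and socle. They are entries of its data for stability conditions with heart $\md\Pi$ in which $P_s$ has extreme phase. Hence they are rational piecewise linear functions of $a$.

For the pair $(P_s,X)$, the map $\partial$ is induced by $x_s$, from the socle of $X^j$ to the top of $X^{j-1}$. For generic $X$ it has maximal rank. By \eqref{eq:layers},
\[
\rho(P_s,a)=\dim\Ext^1(P_s,M)+|e-f|=2\max(e,f)-\chi(P_s,M),
\]
and this vanishes exactly when $P_s\perp X$. So $K_I$ is the zero set of a non-negative, convex, rational piecewise linear function. If $a\in K_I$ is integral then $\rho(Y,a)=0$ for all $Y\in\cT_I$, so the last claim follows from (1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:growth}}
In non-simply-laced type, $\BB$ acts through its unfolding (Section \ref{sec:nonsimply}), so it suffices to treat type ADE. Mass is comparable to $\ell$.

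(1) Put $a_n=a_\tau(\beta^nX)$. Let $\sum_{j=0}^Dc_jt^j$ be the product of the characteristic polynomials of all linear pieces of $F$. The numbers $\hom(\beta^{n+j}X,\beta^{n+k}X)$ for $0\le j,k\le D$ are bounded independently of $n$, say by $H$. By Lemma \ref{lem:mukai}, at each wall either all $p(\beta^{n+j}X)$ or all $q(\beta^{n+j}X)$ are at most $\sqrt H$. So for each $n$ there is a linear piece $M$ with $a_{n+j+1}=Ma_{n+j}+O(1)$ for $0\le j<D$. By Cayley--Hamilton, $\sum_jc_ja_{n+j}=O(1)$. Solving this recurrence gives
\[
a_n=\sum_{|\mu|>1}f_\mu(n)\mu^n+O(n^D)
\]
for finitely many vector-valued polynomials $f_\mu$.

If all $f_\mu$ vanish, the growth is polynomially bounded. Otherwise $a_n=n^e\lambda^n(b_n+o(1))$ with $\lambda>1$, where $b_n$ is a non-zero trigonometric polynomial in $n$. By almost periodicity, each finite segment of $(b_n)$ is a limit of segments of $(a_n/n^e\lambda^n)$. Hence the $b_n$ are non-negative. By Lemma \ref{lem:mukai} they are pairwise compatible and satisfy $F(b_n)=\lambda b_{n+1}$.

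If some $b_n$ were very small, a long segment would be small, which is impossible. So $\ell(a_n)\asymp n^e\lambda^n$. The mean $\Lambda$ of the $b_n$ is non-zero, and $F(\Lambda)=M\Lambda=\lambda\Lambda$ for a linear piece $M\in GL_N(\ZZ)$. This proves (1).

(2) We may assume $h(\beta)>0$. Take $X=\bigoplus_sP_s$, so that $\lambda=e^{h(\beta)}$. Let $V$ be the rational hull of $\Lambda$, and let $M$ agree with $F$ near $\Lambda$ in $V$. Then $MV=V$. For each $n$ and all sufficiently small $v\in V$,
\[
\ell(F^n(\Lambda+\one+v))=\ell(M^n(\Lambda+v))+\ell(\one).
\]
The function $\ell\circ F^n$ is convex and $O(\|\beta^n\|)$ on a fixed ball about $\Lambda+\one$. So the linear form $\ell\circ M^n$ on $V$ has norm $O(\|\beta^n\|)$. Choose a $\lambda$-eigenvector $v\in V$ defined over $\QQ(\lambda)$ with $\ell(v)\ne0$. Evaluating on its Galois conjugates gives $|\lambda'|\le\lambda$ for every conjugate $\lambda'$ of $\lambda$.

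Finally, a non-zero algebraic integer of degree $d$ that is not a root of unity has a conjugate of modulus at least $2^{1/(4d)}$ \cite{Dim}. This gives the lower bound.\qed

\section{Circles}

\subsection{First properties}

\begin{Definition}
A \textbf{circle} is a non-zero $Z\in\cD$ such that $Z\cong Z[p]$ for some $p>0$ and each $\Hom^k(Z,Z)$ is finite-dimensional.
\end{Definition}

The group $\BB$ permutes the circles, and each circle is a finite sum of indecomposable circles.

\begin{Example}\label{ex:boundary}
The isomorphism $Q[1]\cong Q^{\le-1}$ gives maps $Q\to Q[-1]\to Q[-2]\to\cdots$. Their homotopy colimit $Z_\Gamma$ is periodic, with cohomology $\Pi$ in each degree. It is orthogonal to $\cT$ for degree reasons. Hence $\Hom^\bullet(Z_\Gamma,Z_\Gamma)=\Hom^\bullet(Q,Z_\Gamma)$, and $Z_\Gamma$ is a circle fixed by $\BB$. The multiplicity of a stable object $gP_s$ in it is that of $P_s$ in the socle of $\Pi$, so $Z_\Gamma$ has constant data $\one$. In the same way, each connected $J\subseteq\Gamma_0$ has a \textbf{boundary circle} $Z_J\in\cD_J$ orthogonal to $\cT_J$.
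\end{Example}

If $X$ has constant data $a$ and is orthogonal to $\cT_I$, then \eqref{eq:layers} gives $\hom(P_s,X_{[n]})\le2\ell(a)$ for $s\in I$. Thus
\begin{equation}\label{eq:ends}
\hom(Y,X_{[n]})\le2\ell(a)\ell(Y)\qquad\text{for }Y\in\cT_I.
\end{equation}
Taking $X=Z_\Gamma$ shows that $\ii(\one,-)=0$ and that $\one$ lies in every $K_I$.

Note also that a non-zero $X\in\cD$ orthogonal to $\cT$ has full support. Indeed, a vertex $t$ outside the support but adjacent to it has $\Ext^1(P_t,X^j)\ne0$ for some $j$.

\begin{Lemma}\label{lem:circle}
Let $Z$ be a circle and let $\cZ=\thick(Z)$.
\begin{enumerate}
\item For $X,Y\in\cZ$, both maps $\Hom^\bullet(X,Y)\to\Hom_\pm^\bullet(X,Y)$ are isomorphisms, and $X,Y$ are disjoint.
\item If $Z$ has constant data $a$, then $\beta Z$ has constant data $F(a)$.
\item $\cZ$ has Serre functor $[1]$ and finitely many indecomposables.
\item If $Z$ is indecomposable and not orthogonal to $\cT$, then $\Hom_-^\bullet(Q,Z)=0=\Hom_-^\bullet(Z,Q)$.
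\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose a periodic minimal model. Conjugation by the period makes $\bHom_c(Z,Z)$ a complex of finitely generated free $\CC[t^{\pm1}]$-modules. Its cohomology groups are finite-dimensional by \eqref{eq:dual}. So it becomes acyclic over $\CC((t))$ and over $\CC((t^{-1}))$. These two complexes are the kernels of the maps to germs. This proves the first claim for $X=Y=Z$, and hence on all of $\cZ$. By \eqref{eq:layers}, a failure of disjointness would give a non-zero morphism with zero germs.

(2) By (1) applied to the circles $gZ$, the cohomology modules of $Z$ are rigid in every heart. By Lemma \ref{lem:mukai} there is no error at any wall.

(3) By (1), \eqref{eq:germs} and \eqref{eq:dual}, there are natural isomorphisms
\[
\Hom^k(X,Y)\cong\Hom_c^{k+1}(X,Y)\cong\Hom^{1-k}(Y,X)^*.
\]
So $[1]$ is a Serre functor, and $\cZ$ has Auslander--Reiten triangles \cite{RV}.

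For a periodic indecomposable of $\cZ$, the sum of its shifts over a period has constant data. By Lemma \ref{lem:unique} and Krull--Schmidt, these vectors are linearly independent for distinct shift orbits. So there are finitely many periodic indecomposables.

We conclude by Auslander's argument. An indecomposable $X\in\cZ$ has a non-zero map to a shift of a summand of $Z$. If $X$ is not periodic, this map factors through the minimal right almost split map, whose source is periodic by uniqueness. Repeating gives arbitrarily long non-zero composites of radical maps between finitely many indecomposables, which is impossible.

(4) The circles $\Theta Z$ and $Z[2]$ have the same cohomology, so they are isomorphic by Lemma \ref{lem:unique}. Thus $\Theta^pZ\cong Z$. The transformation $\eta_{\Theta^p}$ vanishes on each $P_s$ for degree reasons. By naturality its value on $Z$ kills all maps from shifts of the $P_s$, so this value is not invertible. As $\End(Z)$ is local and finite-dimensional, $\eta_{\Theta^n}$ vanishes on $Z$ for some $n$. But it is invertible on the germ of $Q$. Naturality in the germ category gives the result.
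\end{proof}

\subsection{Separating orthogonal objects}
The next lemma is a variant of the reduction procedures of \cite{BDL,HW}.

\begin{Lemma}\label{lem:flow}
Let $W\in\cD^{\le0}$ and $X\in\cD^{\ge m}$ satisfy $W\perp X$.
\begin{enumerate}
\item There are positive words $g_0=1,g_1,g_2,\dots$, each a prefix of the next, such that $W\in g_n\cD^{\le0}$ and $X\in g_n\cD^{\ge m+n}$.
\item If $\Hom_-^\bullet(Q,W)\ne0$, then $gQ_s\perp X$ for some $g\in\BB$ and $s\in\Gamma_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $\Hom(H^0W,H^mX)=0$. Apply Theorem \ref{thm:known}(3) to the torsion class generated by $H^0W$, and repeat.

(2) Since $Q^{\le-n}\cong Q[n]$, some $v\in\Hom^k(Q,W)$ has non-zero germ at $-\infty$. Fix $r\ge0$ with $k+r>0$.

Suppose that every generator occurs unboundedly often in the words $g_n$. For large $n$, the image of $\eta_{g_n}\colon g_nQ\to Q$ then lies in a high power of the ideal generated by the arrows and loops. Such a power kills the minimal model of $Q^{>-r}$. So $\eta_{g_n}$ factors through a map $g_nQ\to Q^{\le-r}\cong Q[r]$, which is invertible on germs. Composing with $v[r]$ gives a non-zero element of $\Hom^{k+r}(g_nQ,W)$, contradicting (1).

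So some $\sigma_s$ occurs boundedly often, and $g_nQ_s$ is eventually constant. By (1), $\Hom^j(g_nQ_s,X)=0$ for $j<m+n$. Now let $n\to\infty$.
\end{proof}

\subsection{Realising vectors of small self-intersection}

\begin{Proposition}\label{prop:realise}
Let $0\ne z\in\ZZ^N_{\ge0}$ satisfy $\ii(z,z)<1$. Then, for some $m\ge1$, the generic object with constant data $mz$ is a circle.
\end{Proposition}

\begin{proof}
Choose $m$ with $\ii_0(mz,mz)<m^2$. Let $X,Y$ be independent generic objects with data $mz$.

\emph{Step 1: $X$ and $Y$ are disjoint.} Put $c_0=\dim\Ext^1(X^j,Y^k)$. For $r\ge1$, let $c_r$ be the dimension of the space of elements of $\ker\partial$ of a given degree that are supported on a given interval of $r$ integers. By genericity, these numbers depend only on $r$.

We claim that $m^2$ divides each $c_r$. The argument follows the use of division algebras in \cite{IQS}. Let $K\subset\CC$ be a field of rational functions over $\Qbar$, with central division algebras $D,D'$ of degree $m$ such that $D^{\mathrm{op}}\otimes D'$ is a division algebra. Two symbol algebras in independent variables will do, and adjoining further variables to $K$ preserves this property.

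Carry out the construction of the generic object $D$-linearly. Start from the modules $S^{z_S}\otimes D$ for stable $S$. Take each cocycle and each map $x$ to be a generic element of the relevant $K$-vector space, adjoining new variables. Under the Morita equivalence between $D\otimes_K\CC$ and $\CC$, this becomes the usual construction for the data $mz$. So we may assume that $X^{\oplus m}$ has a $K$-form with an action of $D$, and likewise $Y^{\oplus m}$ with $D'$. Then $m^2c_r$ is the $K$-dimension of a module over $D^{\mathrm{op}}\otimes D'$, so it is divisible by $m^4$. This proves the claim.

Suppose that $r$ is minimal with $c_r>0$. By minimality, the spaces belonging to different positions are linearly independent. By \eqref{eq:layers}, $\hom(X_{[n]},Y_{[n]})\ge c_rn^2-O(n)$. This contradicts the choice of $m$. The same applies to $(Y,X)$.

\emph{Step 2: exchanging halves.} Fix $1\le c<n$. We claim that $X_{[n]}\oplus Y_{[n]}\cong X'\oplus Y'$, where $X'$ agrees with $X_{[n]}$ in degrees $\le c$ and with $Y_{[n]}$ in degrees $>c$, and $Y'$ does the opposite.

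Fix the four halves. The ways of gluing the two lower halves to the two upper halves form the space of $2\times2$ matrices
\[
E=\Ext^2(X^{c+1}\oplus Y^{c+1},X^c\oplus Y^c).
\]
Let $G$ be the product of the automorphism groups of the lower sum and the upper sum; it acts on $E$. By Step 1, any off-diagonal element of $E$ has the form $\partial f$ at the cut, with $\partial f=0$ elsewhere. So the action map $G\times\{\text{diagonal matrices}\}\to E$ has surjective differential at the class of $X\oplus Y$, and is dominant.

Generic crosswise gluings give another independent generic pair, so the same holds for antidiagonal matrices. Hence a dense open set of diagonal matrices is $G$-conjugate to antidiagonal ones. The class of $X\oplus Y$ is generic over the field of definition of the halves, so it lies in this set.

\emph{Step 3: the bounded truncations of $X$ are defined over $\Qbar$.} A common summand of a truncation of $X$ and a truncation of $Y$ is defined over $\Qbar$, by independence. Every indecomposable summand $U$ of $X_{[n]}$ is a summand of $X'$ or $Y'$. So, for every cut, the truncation of $U$ to one of the two sides is defined over $\Qbar$.

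Suppose that $X_{[r]}$ is not defined over $\Qbar$. Decompose $X_{[kr]}$ into indecomposables, and divide $[1,kr]$ into $k$ blocks of length $r$. For each block, the truncation of some summand to that block is not defined over $\Qbar$. By the previous paragraph, different blocks give different summands. At most $2\ell(mz)$ summands are non-zero in degree $1$ or $kr$. So for large $k$ some summand $U\ne0$ vanishes in both degrees, and is therefore a summand of $X$.

An automorphism of $\CC$ taking $X$ to $Y$ takes $U$ to a summand $U'$ of $Y$. These objects of $\cT$ are disjoint, so $U\perp U'$. By Lemma \ref{lem:flow}(1), for some $g$ the cohomologies of $g^{-1}U$ and $g^{-1}U'$ lie in disjoint ranges of degrees. This is impossible, since the two objects are Galois conjugate.

\emph{Step 4.} By Step 3 the Galois conjugate objects $X$, $Y$ and $X[1]$ have isomorphic bounded truncations. So $X$ is disjoint from itself, and $X\cong X[1]$ by Lemma \ref{lem:unique}. Moreover $\Hom^k(X,X)=\ker\partial$. If an element of $\ker\partial$ vanishes in two degrees, its part between them is a finitely supported element of $\ker\partial$, and so is zero. Hence $\dim\Hom^k(X,X)\le2\ell(mz)^2$.
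\end{proof}

\subsection{A Jordan curve theorem}

\begin{Proposition}\label{prop:jordan}
Let $Z$ be an indecomposable circle that is not orthogonal to $\cT$. Then $gQ_s\perp Z$ for some $g\in\BB$ and $s\in\Gamma_0$.
\end{Proposition}

\begin{proof}
We cut $Q$ along $Z$, show that the result splits into two orthogonal pieces, and apply Lemma \ref{lem:flow}. Put $\cZ=\thick(Z)$, and replace $Q$ by its minimal model.

\emph{Step 1: cutting.} By Lemma \ref{lem:circle}(4), there are no germs of morphisms between $Q$ and objects of $\cZ$, so $\Hom_c^\bullet$ and $\Hom^\bullet$ agree on such pairs. In particular $\Hom^k(X,Q)\cong H^{2-k}(X)^*$ for $X\in\cZ$. By Lemma \ref{lem:circle}(3), $Q$ has a minimal right $\cZ$-approximation $c\colon C[-1]\to Q$.

If $f\colon X\to C[-1]$ is a map in $\cZ$ with $cf=0$, then $c$ factors through the cone of $f$, which is in $\cZ$. By minimality $C[-1]\to\mathrm{Cone}(f)$ is a split monomorphism, so $f=0$. Thus $L=\mathrm{Cone}(c)$ satisfies $\cZ\perp L$. By \eqref{eq:dual}, $\Hom_c^\bullet(L,C)=0$.

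The same argument for the subcategory $\thick(C)$ gives a triangle $C'\to Z\to Z'$ with $C'\in\thick(C)$ and $C\perp Z'$. By Serre duality $Z'\perp C$, so $Z'\perp Q$ and $Z'=0$. Hence $C$ generates $\cZ$.

Choose a finitely supported representative of $c$. Write $L=Q\oplus C$ with the twisted differential, and let $\pi\colon L\to C$ be the projection.

\emph{Step 2: an endomorphism distinguishing the two ends.} Write elements of $\bEnd(L)$ as $2\times2$ matrices. Let $\sR$ be the dg subalgebra in which the entry $Q\to C$ is zero and the entry $C\to Q$ is finitely supported. It maps to $\bEnd(C)$ and onto $\bEnd(Q)$. The kernel of the second map is quasi-isomorphic to $\bHom(C,L)$, which is acyclic. So $\sR$ is quasi-isomorphic to $A$.

Let $\sE\subset\bEnd(L)$ be the $\sR$-bimodule in which all entries other than $C\to C$ are finitely supported. Taking germs of $\phi_{CC}-\psi$ defines a surjection of dg $\sR$-bimodules
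\[
\sE\oplus\bEnd(C)\longrightarrow\bEnd_+(C)\oplus\bEnd_-(C),\qquad(\phi,\psi)\mapsto\phi_{CC}-\psi.
\]
Let $\sK$ be its kernel. The map $(\phi,\psi)\mapsto\pi\phi-\psi\pi$ sends $\sK$ onto the acyclic complex $\bHom_c(L,C)$, with kernel $\sE\cap\sR$. In turn, $\sE\cap\sR$ maps onto $\bEnd_c(Q)$ with the same acyclic kernel as above. By \eqref{eq:dual}, $\sK$ has cohomology only in degrees $\ge2$.

Since $\sR$ has cohomology only in degrees $\le0$, there are no non-zero maps $\sR\to\sK[1]$ in the derived category of $\sR$-bimodules. So the bimodule map given by the central element $(1,0)\in\bEnd_+(C)\oplus\bEnd_-(C)$ lifts to a pair of maps $\sR\to\sE$ and $\sR\to\bEnd(C)$ in this derived category. Their values at $1$ are endomorphisms $\phi\in\End(L)$ and $\psi\in\End(C)$ with the following properties:
\begin{itemize}
\item $\phi$ commutes with the image of $H^\bullet(\sR)$;
\item at $+\infty$, the germ of $\phi$ is $\psi+1$ on $C$;
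\item at $-\infty$, the germ of $\phi$ is $0\oplus\psi$ on $Q\oplus C$.
\end{itemize}

\emph{Step 3: $\psi$ has a single eigenvalue.} Because $\psi$ comes from a map of bimodules, its action on $\Hom^\bullet(Z,C)$ is induced by an endomorphism of $\bHom(Z,C)$ in the derived category of left $\sR$-modules. As $Z\perp L$, this module is quasi-isomorphic to $\bHom_c(Z,Q)[1]$. Its graded dual is a shift of $\bHom(Q,Z)$, which corresponds to $Z$ under $D(\sR)\simeq D(A)$. Since $\End(Z)$ is local, $\psi$ has a single eigenvalue $\mu$ on $\Hom^\bullet(Z,C)$. Every non-zero summand of $C$ receives a non-zero map from a shift of $Z$, so $\psi-\mu$ is nilpotent.

\emph{Step 4: the two sides.} The algebra $\End(L)$ is finite-dimensional. Let $L^+$ be the generalised $(\mu+1)$-eigensummand of $\phi$, and $L^-$ its complement. Then $L^+$ carries the germ of $C$ at $+\infty$, and $L^-$ carries the germ of $C$ at $-\infty$. The germ of $Q$ lies in $L^+$ if $\mu=-1$, and in $L^-$ otherwise.

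Since $\Hom_c^\bullet(L,C)=0$, taking the two germs gives an isomorphism
\[
\Hom^\bullet(L,C)\cong\End^\bullet(C)\oplus\End^\bullet(C).
\]
The two summands on the right are $\Hom^\bullet(L^\pm,C)$. In particular, $\pi$ induces an isomorphism
\begin{equation}\label{eq:plus}
\End^\bullet(C)\cong\Hom^\bullet(L^+,C).
\end{equation}
If $f\in\Hom^\bullet(L^\pm,L^\mp)$, then $\pi f$ has zero germs, so $\pi f=0$. Thus $f$ factors through $Q$, and comes from $H^\bullet(\sR)$. It therefore commutes with $\phi$, so it is zero. Hence $L^+\perp L^-$ and $L^-\perp L^+$.

\emph{Step 5.} If $\mu\ne-1$, put $W=L^-$ and $X=L^+$. If $\mu=-1$, let $W$ and $X$ be the fibres of $L^+\to C$ and $L^-\to C$. In the second case $W\perp C$ by \eqref{eq:plus}, and $W\perp L^-$ because $L^+\perp L^-$ and $C\perp L^-$.

So in both cases $W\perp X$. Moreover $W$ is bounded above, $\Hom_-^\bullet(Q,W)\ne0$, and $X$ is bounded below. By Lemma \ref{lem:flow}(2), $gQ_s\perp X$ for some $g$ and $s$. Up to shift, $X$ agrees with $C$ in high degrees. As $gQ_s$ is perfect and $C$ is periodic, $gQ_s\perp C$. Since $C$ generates $\cZ$, we get $gQ_s\perp Z$.
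\end{proof}

\subsection{The inside of a circle}
Let $A_I$ be the quotient of $A$ by the vertices outside $I$. For perfect $W$ put $W|_I=W\otimes^{\mathbf L}_AA_I$. The fibre of $W\to W|_I$ is left orthogonal to $\cD_I$. We need two observations.

\begin{enumerate}
\item[(a)] \emph{If $W$ is indecomposable and $W|_I$ is bounded, then $W\in\cT_I$ or $W\perp\cT_I$.} Indeed, by Calabi--Yau duality $W|_I$ is orthogonal to the fibre, so it is a summand of $W$.
\item[(b)] \emph{If $W$ is perfect and unbounded, then for large $n$ the truncation $W^{\le-n}$ is a non-zero sum of objects $Q_s[n]$.} Indeed, $W^{\le-n}$ is perfect, and $\Hom^k(W^{\le-n},P_s)=0$ for $k\ne n$, because $\Ext^{>2}$ vanishes between modules.
\end{enumerate}

\begin{Proposition}\label{prop:inside}\leavevmode
\begin{enumerate}
\item Let $X\in\cT$. A parabolic subcategory of minimal rank containing $X$ is contained in every parabolic subcategory containing $X$.
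\item Let $Z$ be an indecomposable circle. There are $g\in\BB$ and a connected $J$ with $Z\in g\cD_J$ and $g\cT_J\perp Z$. The subcategory $\cT(Z)=g\cT_J$ depends only on $Z$.
\item Suppose that $\cT(Z)\ne\cT$, and that $\cT_I\perp Z$ for some $I\ne\Gamma_0$. Then $\cT(Z)$ and $\cT_I$ lie in a common proper parabolic subcategory.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) We may assume that the subcategory is $\cT_I$. Let $W=gQ_t$ be orthogonal to $X$; we must show $W\perp\cT_I$. Let $J$ be a component of $I$. If $W|_J$ were unbounded, then (b) and Lemma \ref{lem:flow}(2) for the graph $J$ would put the $J$-component of $X$ in a proper parabolic subcategory of $\cT_J$. This contradicts minimality. So $W\perp\cT_J$ by (a).

(2) Existence follows by applying Proposition \ref{prop:jordan} repeatedly, passing each time to the connected subgraph that supports the circle. Take $g=1$, and let $W$ be indecomposable and perfect with $W\perp Z$. If $W|_J$ were unbounded, then (b) and $\cT_J\perp Z$ would give $Q_s|_J\perp Z$ for some $s\in J$. But $Z$ has full support in $J$. So by (a),
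\begin{equation}\label{eq:inout}
W\in\cT_J\quad\text{or}\quad W\perp\cT_J.
\end{equation}
If $(g',J')$ is another choice, apply this to $g'Q_t$ for $t\notin J'$. It gives $\cT_J\subseteq g'\cT_{J'}$, and equality follows by symmetry.

(3) Write $\cT(Z)=g\cT_J$ and choose $t\notin I$. Let $W$ be the fibre of $Q_t\to Y$, where $Y=g\big((g^{-1}Q_t)|_J\big)$. Then $W$ is bounded above and $W\perp\cT(Z)$. By \eqref{eq:inout}, each $P_s$ with $s\in I$ either lies in $\cT(Z)$ or is orthogonal to it, and hence to $Y$. In both cases $W\perp P_s$.

The germ of $Y$ at $-\infty$ is generated by that of $gZ_J$, and no summand of $gZ_J$ is orthogonal to $\cT$. So Lemma \ref{lem:circle}(4) gives $\Hom_-^\bullet(Q,W)=\Hom_-^\bullet(Q,Q_t)\ne0$. Now apply Lemma \ref{lem:flow}(2), with $X$ the sum of generators of $\cT(Z)$ and $\cT_I$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Multitwists have zero entropy}
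For $X\in\cT$, the cone of $\Theta_IX\to X$ lies in $\cT_I$, on which $\Theta_I$ acts by a shift. So $\|\Theta_I^n\|$ grows at most linearly in $|n|$. The factors of a multitwist commute, so multitwists and their roots have zero entropy.

\subsection{The converse in simply-laced type}

\begin{Proposition}\label{prop:max}
If $h(\beta)=0$, then a positive power of $\beta$ preserves a parabolic subcategory of rank $|\Gamma_0|-1$.
\end{Proposition}

\begin{proof}
Among the proper parabolic subcategories preserved by a positive power of $\beta$, choose one of largest rank; it may be zero. After taking a power and conjugating, it is $\cT_I$ and $\beta\cT_I=\cT_I$. Put $K=K_I$. Suppose for a contradiction that $I'=I\cup\{t\}$ is proper for some $t\notin I$.

\emph{Step 1: a fixed vector.} Let $Z'$ be the sum of the boundary circles of the components of $I'$. It is orthogonal to $\cT_I$, so its data $a_0$ lie in $K$. By Lemma \ref{lem:circle}(2), $\beta^nZ'$ has data $a_n=F^n(a_0)\in K$.

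If $(a_n)_{n\ge0}$ were bounded, it would be periodic. A power of $\beta$ would then fix $Z'$ by Lemma \ref{lem:unique}, and a further power would preserve $\cT_{I'}$ by Proposition \ref{prop:inside}(2). So the sequence is unbounded. It grows subexponentially by Proposition \ref{prop:int}(3).

For $\epsilon>0$, choose $n\ge0$ maximising $\ell(a_n)e^{-\epsilon n}$. Then $\ell(a_{n+j})\le e^{\epsilon j}\ell(a_n)$ for $j\ge-n$, and $\ell(a_n)\to\infty$ as $\epsilon\to0$. Along a subsequence $n_\nu$ we obtain limits
\[
b_j=\lim_\nu\frac{a_{n_\nu+j}}{\ell(a_{n_\nu})}\qquad(j\in\ZZ),
\]
with $\ell(b_j)\le1=\ell(b_0)$ and $F(b_j)=b_{j+1}$. Since $\ii(a_{n+j},a_{n+k})$ is independent of $n$, Proposition \ref{prop:int}(2) shows that the $b_j$ are pairwise compatible. So they form a bounded two-sided orbit of a linear map, and hence a trigonometric polynomial in $j$. Their mean $\Lambda\in K$ is non-zero and fixed by $F$.

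Let $\Lambda_\nu$ be the average of $a_{n_\nu+j}/\ell(a_{n_\nu})$ over $0\le j<r_\nu$, where $r_\nu\to\infty$ slowly enough. By the sublinearity of $\ell\circ F^{-n_\nu}$,
\begin{equation}\label{eq:shrink}
\Lambda_\nu\in K,\qquad\Lambda_\nu\to\Lambda,\qquad F^{-n_\nu}(\Lambda_\nu)\to0.
\end{equation}
The vector $\Lambda'=\Lambda+\one\in K$ is fixed and has positive entries. For every fixed vector $y$ with positive entries, \eqref{eq:one} and \eqref{eq:shrink} give
\begin{equation}\label{eq:central}
\ii(\Lambda',y)=\lim_\nu\ii(\Lambda_\nu+\one,y)=\lim_\nu\ii(F^{-n_\nu}(\Lambda_\nu)+\one,y)=\ii(\one,y)=0.
\end{equation}

\emph{Step 2: a fixed circle.} Let $V$ be the rational hull of $\Lambda'$. All vectors of $V$ near $\Lambda'$ are positive, fixed by $F$, and in $K$. By Dirichlet's theorem there are $z\in V\cap\ZZ^N$ and $r\ge1$ with $z=r\Lambda'+\delta$ and $|\delta|$ as small as we like.

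For a large constant $\kappa$ depending only on $\Lambda'$, the vector $y=\kappa|\delta|\Lambda'+\delta$ is either zero, or positive and fixed. Since $z=(r-\kappa|\delta|)\Lambda'+y$, sublinearity and \eqref{eq:central} give
\[
\ii(z,z)\le\ii(y,y)=O(|\delta|^2).
\]
Take $\delta$ small. By Proposition \ref{prop:realise}, the generic object $Z$ with data $mz$ is a circle for some $m$. It is orthogonal to $\cT_I$ because $z\in K$. It satisfies $\beta Z\cong Z$ by Lemmas \ref{lem:circle} and \ref{lem:unique}.

\emph{Step 3: $z$ is compatible with all of $K$.} Let $Z_1$ be an indecomposable summand of $Z$ that is not orthogonal to $\cT$. A power of $\beta$ fixes $Z_1$. By Proposition \ref{prop:inside}, the smallest parabolic subcategory containing $\cT(Z_1)$ and $\cT_I$ is proper and preserved by this power. Its rank is therefore at most $|I|$, so it equals $\cT_I$ by Proposition \ref{prop:inside}(1). Hence $Z_1\in\cD_I$.

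So $Z$ is the sum of an object of $\cD_I$ and an object orthogonal to $\cT$. By \eqref{eq:ends}, $\hom(Z_{[n]},X_{[n]})=O(n)$ for every generic $X$ with data $k\in K\cap\ZZ^N$. Thus $\ii(z,k)=0$, and $z$ is compatible with $k$. By homogeneity and continuity, $z$ is compatible with every vector of $K$. Since $F(z)=z$ and $F(K)=K$, it follows that
\begin{equation}\label{eq:linear}
F^n(k+uz)=F^n(k)+uz\qquad(k\in K,\ u\ge0,\ n\in\ZZ).
\end{equation}

\emph{Step 4: the contradiction.} As $\Lambda\ne0$, we can fix $0<\theta<1$ such that some entry of $\theta\Lambda'$ exceeds $1$. Put $z'=\theta z/r$. For $\delta$ small enough, some entry of $z'$ also exceeds $1$.

Let $f\ge0$ be one of the finitely many rational inequalities defining $K$. If $f(\Lambda')=0$, then $f(z')=0$. If $f(\Lambda')>0$, then $f(\Lambda'-z')>0$ for small $\delta$. It follows that $k_\nu=\Lambda_\nu+\one-z'$ lies in $K$ for large $\nu$. By \eqref{eq:one} and \eqref{eq:linear},
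\[
F^{-n_\nu}(\Lambda_\nu)+\one=F^{-n_\nu}(k_\nu)+z'\ge z'
\]
entrywise. Letting $\nu\to\infty$ and using \eqref{eq:shrink} gives $\one\ge z'$, a contradiction.
\end{proof}

We now prove Theorem \ref{thm:main} in type ADE by induction on the rank. Let $h(\beta)=0$. By Proposition \ref{prop:max}, after taking a power and conjugating, $\beta$ preserves $\cT_I$ with $|I|=|\Gamma_0|-1$. By Theorem \ref{thm:known}, $\BB_I$ is generated by the twists in the spherical objects of $\cT_I$. So $\beta$ normalises $\BB_I$.

By Paris's description of normalisers \cite{Par}, the normaliser of a maximal proper standard parabolic subgroup $\BB_I$ lies in $\BB_I\langle\Delta\rangle$. Hence $\beta^2=b\,\Theta^m$ with $b\in\BB_I$. For each component $J$ of $I$, the factor of $b$ in $\BB_J$ has zero entropy on $\cT_J$. By induction a power of each factor is a multitwist in $\BB_J$. So a power of $\beta$ is a multitwist.

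\subsection{Non-simply-laced type}\label{sec:nonsimply}
Here $\cT$ is the category of a simply-laced unfolding $\widetilde\Gamma\to\Gamma$. The group $\BB$ acts through the homomorphism $\psi$ that sends $\sigma_s$ to the product of the commuting generators above $s$; see \cite{HL} and \cite[\S2.3]{HLY}. For each component of $\widetilde\Gamma$, the induced map is an LCM-homomorphism. It is injective, sends the full twist to the full twist, and preserves reduced fractions \cite{Cri,God}. The same holds over each connected subgraph of $\Gamma$. In particular, $\psi$ sends multitwists to multitwists, so these have zero entropy.

Conversely, let $h(\beta)=0$, and replace $\widetilde\Gamma$ by one of its components. By the simply-laced case, there are $k>0$ and $m$ such that the image of $y=\beta^k\Theta^{-m}$ lies in a proper parabolic subgroup.

We use the following result of \cite{GMM}, which builds on \cite{CGGW}. The \emph{swap} of a reduced fraction $u^{-1}v$ is its conjugate $vu^{-1}$. Iterated swaps are eventually periodic. For an element in the periodic part, the smallest parabolic subgroup containing it is generated by the generators that occur in $u$ and $v$.

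Conjugate $y$ so that it lies in the periodic part. As $\psi$ commutes with swaps, so does $\psi(y)$. Some generator is therefore missing from the reduced fraction of $\psi(y)$, and hence some generator is missing from that of $y$. So $y\in\BB_I$ for a proper subset $I$. Induction on the rank, applied to the components of $I$ and their preimages in $\widetilde\Gamma$, shows that a power of $y$ is a multitwist in $\BB_I$. So a power of $\beta$ is a multitwist.

Finally, a multitwist normalises the parabolic subgroups from which it is built, and is central if none of them is proper. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Future work}\label{sec:final}

Let $\beta$ be neither periodic nor reducible. Then $\beta$ and $\beta^{-1}$ have positive entropy, and the proof of Theorem \ref{thm:growth} provides an expanding and a contracting eigenvector of $F$. These are the analogues of the two invariant laminations of a pseudo-Anosov map.

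Two parts of the surface theory are not established here. The first is that every non-zero object grows at the full rate $e^{h(\beta)}$, so that $\beta$ is pseudo-Anosov in the sense of \cite{FFHKL}. For surfaces this is proved using the boundary of the subsurface filled by the slowly growing curves. A categorical version would need to attach a circle to a proper thick subcategory, after which Proposition \ref{prop:inside} would apply. The second is the sink-source dynamics on the compactification of \cite{BDL0} predicted in \cite{HLY}. This calls for a uniqueness statement for the expanding eigenvectors that are limits of spherical objects.

\end{document}
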